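\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle\lambda\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbl}{d_{\rm BL}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Spurious local minimizers of sliced distances]{Spurious Local Minimizers of the\\ Sliced Wasserstein and Energy Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
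We consider the Wasserstein gradient flows of the sliced Wasserstein distance and of the energy distance to a fixed target, and we answer in the negative the question of whether they always converge to it. In dimension at least $19$ for the first distance, and at least $12$ for the second, we construct a smooth target and a strict local minimizer different from it. This minimizer traps the flow for an open set of data, which contains smooth positive densities. In dimensions two and three we show that the energy distance has no such minimizer.
\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\nu$ on $\R^N$, called the target. For a probability measure $\mu$ and a unit vector $\theta$, let $\mu^\theta$ be the image of $\mu$ under $x\mapsto\theta\cdot x$, and let $F^\theta_\mu$ be its distribution function. We study the functionals
\begin{equation}\label{defSE}
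\cS_\nu[\mu]:=\frac12\int_{\Sph^{N-1}} d_2^2(\mu^\theta,\nu^\theta)\,d\theta,
\qquad
\cE_\nu[\mu]:=\frac12\int_{\Sph^{N-1}}\int_\R |F^\theta_\mu(s)-F^\theta_\nu(s)|^2\,ds\,d\theta,
\end{equation}
where $d\theta$ is the uniform probability measure and $d_2$ is the quadratic transport distance. Up to constant factors, they are the squares of the {\bf sliced Wasserstein distance} and of the {\bf energy distance}. Our aim is to decide whether a density that descends one of them must end up at $\nu$.

Both distances can be computed by sorting one-dimensional projections, which makes them attractive in high dimension. The sliced Wasserstein distance is used in image processing \cite{PKD,RPDB} and in generative modelling \cite{LSMDS}. The energy distance comes from statistics \cite{BF,SR}. It is the maximum mean discrepancy of the kernel $-|x|$, and it is minimized in halftoning \cite{TSGSW} and again in generative modelling \cite{AKSG,HWAH}. In these minimization schemes mass is moved by the gradient flow
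\begin{equation}\label{flow}
\partial_t\mu_t+\operatorname{div}(\mu_t\,v_{\mu_t,\nu})=0,\qquad v_{\mu,\nu}=-\nabla V_{\mu,\nu},
\end{equation}
where the potential $V_{\mu,\nu}$ is the first variation of the functional. The problem we address is the following.
\begin{quote}
\emph{If $\nu$ and $\mu_0$ have smooth positive densities, must $\mu_t$ converge to $\nu$ as $t\to\infty$?}
\end{quote}

We show that the answer is no for both functionals. Call a measure $\mu\neq\nu$ a {\bf spurious local minimizer} if it is a local minimizer for the transport distance $d_\infty$. In Theorem~\ref{thm:exist} we construct a smooth compactly supported target $\nu^*$ with a strict spurious local minimizer $\mu^*$, carried by six spheres of codimension two. The construction works for $\cS$ when $N\ge19$ and for $\cE$ when $N\ge12$. Theorem~\ref{thm:trap} shows that $\mu^*$ is a trap. If $\mu_0$ and $\nu$ are $d_2$-close to $\mu^*$ and $\nu^*$, with $\nu$ supported in a fixed ball, then $\mu_t$ stays near $\mu^*$ forever. The data need not be symmetric, and they may be smooth and strictly positive on a common ball.

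The dimension does play a role. In Theorem~\ref{thm:low} we prove that for $N=2,3$ the energy distance to a bounded compactly supported density has no compactly supported spurious local minimizer. Table~\ref{table} collects these results and the dimensions that we leave undecided.

\begin{table}[ht]
\centering
\begin{tabular}{||l|c|c|c||}
\hline
Spurious local minimizers & are excluded & are not decided here & exist and trap the flow\\
\hline
Energy distance $\cE$ & $N=2,3$ & $4\le N\le 11$ & $N\ge12$\\
Sliced Wasserstein $\cS$ & & $2\le N\le18$ & $N\ge19$\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Summary of Theorems \ref{thm:low}, \ref{thm:exist} and \ref{thm:trap}.}
\label{table}
\end{table}

The choice of topology is essential. Both functionals are convex along the segments $(1-t)\mu+t\nu$, so $\nu$ is their only local minimizer for $d_2$. Such a segment, however, carries a small mass over a long distance, which \eqref{flow} may be unable to do. We follow Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}, who identified $d_\infty$ as the topology relevant to gradient descent for interaction energies.

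For $\cS$, equation \eqref{flow} was first analysed by Bonnotte \cite[Chapter 5]{Bon}. He constructed solutions and proved that a stationary state with strictly positive density is the target. Cozzi and Santambrogio \cite{CS} took up the question of convergence and answered it positively for a Gaussian target. Vauthier, M\'erigot and Korba \cite{VMK} studied singular critical points and the instability of those that concentrate on segments. For $\cE$, the case $N=1$ is a convex problem for the quantile function, see \cite{DFHM}. Boufad\`ene and Vialard \cite{BV} excluded spurious local minimizers for the Coulomb kernel, and obtained partial information on the critical points of the energy distance. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} proved, on the torus, global convergence for the Coulomb kernel and local convergence for smoother Riesz kernels. Rosenzweig, Slep\v cev and Wang \cite{RSW} proved convergence for energy kernels under bounds on the density that are uniform in time. To our knowledge, no stable obstruction to convergence was known for either functional in \eqref{defSE}.

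Our starting point is the main idea of \cite{BCLR}: every point in the support of a $d_\infty$-local minimizer is a local minimum of the potential, so the Laplacian of the potential is nonnegative there. In \cite{BCLR} this forces mass to spread when the kernel is singular, whereas smooth kernels favour concentration at points. For $\cE$ in dimensions two and three, the same Laplacian inequality can be combined with the domination principle, and it gives $\mu=\nu$.

In high dimension we use the idea in the opposite direction. By convexity, it suffices to find $\mu\ne\nu$ supported on local minima of $V_{\mu,\nu}$. Averaging over spheres of codimension two reduces the problem to a half-plane, where the effective kernel gains derivatives as $N$ grows. We are then in the smooth regime, and $\mu$ may consist of atoms. At small scales the potential is close to a polynomial of degree five, as in the flat limit of kernel interpolation \cite{DF}. Any such polynomial can be produced, up to a positive factor, if the moments of $\mu$ of order at most five can be perturbed freely among nonnegative measures. This is possible when no nonnegative polynomial of degree at most five, other than zero, vanishes on the atoms. The construction succeeds because a quintic in the plane can have six local minima with this property.

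Section 2 fixes the notation and records two elementary lemmas. Dimensions two and three are treated in Section 3. The spurious local minimizers are built in Section 4, and Section 5 shows that they trap the flow.

\section{Preliminaries in Sliced Distances}

We write $\prob_2(\R^N)$ for the probability measures with finite second moment. The distance $d_\infty(\mu,\mu')$ is the infimum, over all transport plans from $\mu$ to $\mu'$, of the essential supremum of $|x-x'|$. The bounded Lipschitz distance $\dbl$ metrizes narrow convergence. The letter $\cF$ stands for either $\cE$ or $\cS$. \emph{All targets in this paper are absolutely continuous and compactly supported.}

Let $Q^\theta_\mu(q):=\inf\{s: F^\theta_\mu(s)\ge q\}$ for $0<q\le1$, and $Q_\mu^\theta(0):=Q_\mu^\theta(0^+)$. For a target, $F^\theta_\nu\circ Q^\theta_\nu$ is the identity of $[0,1]$. We use the classical formulas
\begin{equation}\label{classical}
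d_2^2(\mu^\theta,\nu^\theta)=\int_0^1|Q^\theta_\mu-Q^\theta_\nu|^2\,dq,
\qquad
\cE_\nu[\mu]=-\frac{c_N}{4}\iint|x-y|\,d(\mu-\nu)(x)\,d(\mu-\nu)(y),
\end{equation}
where $c_N=\int|\theta_1|\,d\theta$; see \cite{BF} for the second. If $\mu^\theta=\nu^\theta$ for almost every $\theta$, then $\mu$ and $\nu$ have the same Fourier transform. Hence $\cF_\nu[\mu]=0$ only for $\mu=\nu$.

The one-dimensional velocity in the direction $\theta$ is
\begin{equation}\label{defb}
b^\theta(s):=
\begin{cases}
q-F^\theta_\nu(s)&\text{if }\cF=\cE,\\
Q^\theta_\nu(q)-s&\text{if }\cF=\cS,
\end{cases}
\qquad\text{with } q=F^\theta_\mu(s).
\end{equation}
If $\mu^\theta$ has an atom at $s$, we average this expression over $q\in[F^\theta_\mu(s^-),F^\theta_\mu(s)]$. The potential and the velocity in \eqref{flow} are
\begin{equation}\label{defV}
V_{\mu,\nu}(x):=-\int_{\Sph^{N-1}}\int_0^{\theta\cdot x}b^\theta(s)\,ds\,d\theta,
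\qquad
v_{\mu,\nu}(x):=\int_{\Sph^{N-1}}b^\theta(\theta\cdot x)\,\theta\,d\theta .
\end{equation}
We have $v_{\mu,\nu}=-\nabla V_{\mu,\nu}$ everywhere as soon as $b^\theta$ is continuous for almost every $\theta$. For $\cF=\cE$ the potential equals $\frac{c_N}2|\cdot|*(\nu-\mu)$ up to an additive constant.

\begin{definition}
A measure $\mu\in\prob_2(\R^N)$ is a local minimizer of $\cF_\nu$ if there is $\eps>0$ such that $\cF_\nu[\mu']\ge\cF_\nu[\mu]$ whenever $d_\infty(\mu,\mu')<\eps$. It is strict if equality occurs only for $\mu'=\mu$, and spurious if $\mu\neq\nu$.
\end{definition}

\begin{lemma}\label{lem:lsc}
The map $(\mu,\nu)\mapsto\cF_\nu[\mu]$ is lower semicontinuous for narrow convergence and continuous for $d_2$.
\end{lemma}

\begin{proof}
Under narrow convergence, the distribution and quantile functions of each projection converge almost everywhere, and Fatou's lemma gives the first claim. For the second, $\cF^{1/2}$ satisfies the triangle inequality, while $2\cS_\nu[\mu]\le d_2^2(\mu,\nu)$ and $2\cE_\nu[\mu]\le\iint|F^\theta_\mu-F^\theta_\nu|\,ds\,d\theta\le d_2(\mu,\nu)$.
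\end{proof}

\begin{lemma}\label{lem:convex}
Let $\mu,\mu'\in\prob_2(\R^N)$. For $\cF=\cE$ we have
\begin{equation}\label{expand}
\cE_\nu[\mu']=\cE_\nu[\mu]+\int V_{\mu,\nu}\,d(\mu'-\mu)+\frac12\iint|F^\theta_{\mu'}-F^\theta_\mu|^2\,ds\,d\theta.
\end{equation}
For either functional, if $\mu^\theta$ has no atoms for almost every $\theta$ and $\mu'\neq\mu$, then
\begin{equation}\label{subgrad}
\cF_\nu[\mu']>\cF_\nu[\mu]+\int V_{\mu,\nu}\,d(\mu'-\mu).
\end{equation}
\end{lemma}

\begin{proof}
To obtain \eqref{expand}, expand the square in \eqref{defSE} and integrate the cross term by parts. This also proves \eqref{subgrad} for $\cE$.

For $\cS$, fix $\theta$ such that $\mu^\theta$ has no atoms, and drop it from the notation. The map $T=Q_\nu\circ F_\mu$ is nondecreasing and $T\circ Q_\mu=Q_\nu$. Put $\varphi(s)=\int_0^s(t-T(t))\,dt$. At each $q\in(0,1)$,
\[
\tfrac12(Q_{\mu'}-Q_\nu)^2-\tfrac12(Q_\mu-Q_\nu)^2-\varphi(Q_{\mu'})+\varphi(Q_\mu)
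=\int_{Q_\mu}^{Q_{\mu'}}\big(T(s)-T(Q_\mu)\big)\,ds\ge0 .
\]
Integration in $q$ and $\theta$ gives \eqref{subgrad} with a weak inequality. Since $Q_\nu$ is strictly increasing, the last integral vanishes only if $F_\mu=q$ between $Q_\mu(q)$ and $Q_{\mu'}(q)$. For all but countably many $q$ this forces $Q_{\mu'}(q)=Q_\mu(q)$. Equality thus implies that almost all projections of $\mu$ and $\mu'$ agree, and hence that $\mu'=\mu$.
\end{proof}

\section{Low Dimension implies Uniqueness of the Local Minimizer}

In this section $\cF=\cE$ and $N\in\{2,3\}$. The Laplacian of the kernel $-|x|$ is a negative multiple of $1/|x|$, and in these two dimensions $1/|x|$ obeys a maximum principle. This allows us to extend the Laplacian inequality of \cite{BCLR} from the support of a local minimizer to the whole space.

\subsection{Hypotheses and statement of the result}

\begin{theorem}\label{thm:low}
Let $N\in\{2,3\}$ and let $\nu$ have a bounded density with compact support. If $\mu$ is a compactly supported local minimizer of $\cE_\nu$, then $\mu=\nu$.
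\end{theorem}

Write $U^\mu(x)=\int|x-y|^{-1}d\mu(y)$. This is the Riesz potential of order $N-1\le2$, so the domination principle \cite[Theorems 1.27 and 1.29]{Lan} takes the following form.

\begin{proposition}\label{prop:dom}
Let $N\in\{2,3\}$, and let $\mu,\nu$ be finite nonnegative measures with compact support and $\int U^\mu d\mu<\infty$. If $U^\mu\le U^\nu$ holds $\mu$-almost everywhere, then it holds on all of $\R^N$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:low}}
Let $h=|\cdot|*(\nu-\mu)$. The next lemma is the argument of \cite[Section 3]{BCLR}, with the attraction to $\nu$ added.

\begin{lemma}\label{lem:EL}
Every point of $\supp(\mu)$ is a local minimum of $h$, and $U^\mu\le U^\nu$ on $\supp(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ minimizes among the measures at $d_\infty$-distance at most $2\eps$. Assume that $x_0\in\supp(\mu)$, $|x-x_0|<\eps$ and $h(x)<h(x_0)$. Choose $\eta<\eps$ such that $h>h(x)$ on $B(x_0,\eta)$, and let $\tilde\mu$ be the restriction of $\mu$ to this ball. For $0<t<1$, the probability measure $\mu+t(\tilde\mu(\R^N)\delta_x-\tilde\mu)$ is within distance $2\eps$ of $\mu$. By \eqref{expand} its energy is $\cE_\nu[\mu]-ct+O(t^2)$ with $c>0$. This contradiction proves the first claim.

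Now consider the approximate Laplacian
\[
\kappa_r(x):=\frac1{r^2}\Big(\frac1{|B(0,r)|}\int_{B(0,r)}|x+y|\,dy-|x|\Big).
\]
By convexity $\kappa_r\ge0$. We also have $\kappa_r(x)\le C/|x|$, by Taylor's formula if $|x|\ge2r$, and because $\kappa_r\le1/r$ otherwise. As $r\to0$, $\kappa_r(x)$ tends to $\frac{N-1}{2(N+2)}|x|^{-1}$, the limit being $+\infty$ at $x=0$. If $x_0\in\supp(\mu)$ and $r$ is small, the average of $h$ on $B(x_0,r)$ is at least $h(x_0)$. This reads $(\kappa_r*\mu)(x_0)\le(\kappa_r*\nu)(x_0)$. We conclude by Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Since $U^\nu$ is bounded, Lemma~\ref{lem:EL} gives $\int U^\mu d\mu<\infty$. In particular $\mu$ has no atoms, so $h\in C^1(\R^N)$ with
\[
\nabla h(x)=\int\frac{x-y}{|x-y|}\,d(\nu-\mu)(y),
\]
and $\nabla h=0$ on $\supp(\mu)$. By Proposition~\ref{prop:dom}, the function $g:=U^\nu-U^\mu$ is nonnegative on $\R^N$. Moreover $\Delta h=(N-1)g$ in the sense of distributions.

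For $y$ in the two supports, the angle between $x-y$ and $x$ is $O(1/|x|)$ as $|x|\to\infty$. Since $\mu$ and $\nu$ have the same mass, $\nabla h(x)=O(|x|^{-1})$ and $\frac{x}{|x|}\cdot\nabla h(x)=O(|x|^{-2})$. For large $L$ we get
\begin{equation}\label{flux}
(N-1)\int_{B(0,L)}g\,dx=\int_{\partial B(0,L)}\frac x{|x|}\cdot\nabla h=O(L^{N-3}).
\end{equation}
If $N=2$, it follows that $g=0$ almost everywhere.

If $N=3$, let $\Omega$ be the unbounded component of $\R^3\setminus\supp(\mu)$. In $\Omega$ the function $g$ is continuous, nonnegative and superharmonic. By Newton's theorem it has mean zero on large spheres, so it vanishes on $\Omega$ by the strong minimum principle. Thus the components of $\nabla h$ are harmonic in $\Omega$. They vanish at infinity and on $\partial\Omega\subset\supp(\mu)$, and therefore on $\Omega$. The flux in \eqref{flux} is then zero, and again $g=0$ almost everywhere.

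In both cases $\nabla h$ is harmonic on $\R^N$ and tends to zero at infinity, so $h$ is constant. By \eqref{classical}, $\cE_\nu[\mu]=\frac{c_N}4\int h\,d(\mu-\nu)=0$.
\end{proof}

\section{Spurious local minimizers in high dimension}

From now on we assume that
\begin{enumerate}
\item[(H)] either $\cF=\cE$ and $N\ge12$, or $\cF=\cS$ and $N\ge19$.
\end{enumerate}
Write points of $\R^N$ as $x=(u,y)\in\R\times\R^{N-1}$. To a point $z=(u,r)$ of the half-plane $\{r>0\}$ we associate the sphere $\Sigma_z:=\{u\}\times\{|y|=r\}$ and its uniform probability measure $\sigma_z$. The main result of this section is the following.

\begin{theorem}\label{thm:exist}
Assume {\rm (H)}. There exist a target $\nu^*$ with density in $C_c^\infty(B(0,2))$ and six distinct points $z_1,\dots,z_6$ such that
\[
\mu^*=\frac16\sum_{i=1}^6\sigma_{z_i}
\]
is a strict spurious local minimizer of $\cF_{\nu^*}$.
\end{theorem}

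\subsection{Preliminaries on polynomials of degree five}
Let $\zeta=(X,Y)$ be the variable in $\R^2$. Fix five distinct points $p^0_1,\dots,p^0_5$ of the unit circle with $X>0$, and let $p^0_6=(-1/\sqrt5,0)$.

\begin{lemma}\label{lem:quintic}
\
\begin{enumerate}
\item[(i)] For small $t>0$, the polynomial
\[
P_t(\zeta):=X\,(|\zeta|^2-1)^2+t\prod_{i=1}^5(1-\zeta\cdot p^0_i)
\]
has six nondegenerate local minima, which tend to $p^0_1,\dots,p^0_6$ as $t\to0$.
\item[(ii)] A nonnegative polynomial of degree at most five that vanishes at $p^0_1,\dots,p^0_6$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\nabla P_0(p^0_6)=0$ and $D^2P_0(p^0_6)=\operatorname{diag}\big(\frac8{\sqrt5},\frac{16}{5\sqrt5}\big)$, so this minimum persists for small $t$. For the other five we use polar coordinates $(\varrho,\phi)$, in which $p^0_i=(1,\phi_i)$. On the unit circle near $p_i^0$ we have $P_0=\partial_\varrho P_0=0$ and $\partial^2_\varrho P_0=8\cos\phi>0$. Hence $\partial_\varrho P_t=0$ defines a smooth function $\varrho(\phi,t)$ with $\varrho(\phi,0)=1$, and
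\[
P_t(\varrho(\phi,t),\phi)=t\prod_{j=1}^5\big(1-\cos(\phi-\phi_j)\big)+t^2S(\phi,t)
\]
with $S$ smooth. The product has a nondegenerate minimum at $\phi_i$. For small $t>0$ the right-hand side has one nearby. Since $\partial_\varrho^2P_t>0$, it corresponds to a nondegenerate local minimum of $P_t$.

(ii) Such a polynomial $\Pi$ cannot have odd degree, so $\deg\Pi\le4$. On the unit circle it is a trigonometric polynomial of degree at most four with five double zeros, so it vanishes there. Thus $\Pi=(|\zeta|^2-1)\Pi_1$ with $\deg\Pi_1\le2$. Since $\Pi\ge0$, the factor $\Pi_1$ also vanishes on the circle, and $\Pi=c(|\zeta|^2-1)^2$. Evaluating at $p^0_6$ gives $c=0$.
\end{proof}

Let $\cI$ be the set of multi-indices $\alpha\in\mathbb N^2$ with $1\le|\alpha|\le5$. The next lemma rests on the classical description of the interior of a moment cone \cite{KS}.

\begin{lemma}\label{lem:moments}
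There exist a polynomial $P$ of degree five with nondegenerate local minima $p_1,\dots,p_6$, and numbers $M\ge1$ and $r_0>0$, with the following properties. The discs $\overline B(p_i,r_0)$ are disjoint and contained in $B(0,M)$. For all $\xi\in\prod_i\overline B(p_i,r_0)$ and $c\in\R^{\cI}$ with $|c|\le r_0$, there is a smooth probability density $f_{\xi,c}$, positive on $B(0,M)$ and zero elsewhere, such that
\begin{equation}\label{mom}
\frac16\sum_{i=1}^6\xi_i^\alpha-\int\zeta^\alpha f_{\xi,c}\,d\zeta=\alpha!\,c_\alpha\qquad\text{for all }\alpha\in\cI .
\end{equation}
The map $(\xi,c)\mapsto f_{\xi,c}$ is continuous for the uniform norm.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset\R^{21}$ be the convex cone of the vectors $(\int\zeta^\alpha f)_{|\alpha|\le5}$ with $0\le f\in C_c^\infty(\R^2)$. Let $m^0$ be the corresponding vector of moments of $\frac16\sum\delta_{p^0_i}$. If $m^0$ were not interior to $\mathcal C$, a separating hyperplane would give a nonzero polynomial $\Pi$ of degree at most five with $\int\Pi f\ge0\ge\sum\Pi(p^0_i)$ for all such $f$. This contradicts Lemma~\ref{lem:quintic}(ii).

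So $m^0$ is interior to a simplex whose vertices are the moment vectors of nonnegative functions $f_1,\dots,f_{22}\in C_c^\infty(\R^2)$. Choose $M$ such that $B(0,M)$ contains their supports and the points $p^0_i$. Add to each $f_j$ a small multiple of a smooth function that is positive on $B(0,M)$ and zero elsewhere. The point $m^0$ remains interior to the simplex. Take $P=P_t$ with $t$ small, and then $r_0$ small. The moment vector prescribed by \eqref{mom} and by $\int f_{\xi,c}=1$ then lies in the simplex. We define $f_{\xi,c}$ as the combination of the $f_j$ given by its barycentric coordinates.
\end{proof}

\subsection{Potentials of measures close to a sphere}
Let $z_0=(0,1)$, $0<\eps\le1/(2M)$ and $B_\eps=\overline B(z_0,M\eps)$. Our parameters range over the convex compact set
\[
K:=\{a\in\R^{\cI}:|a|\le r_0\}\times\prod_{i=1}^6\overline B(p_i,r_0).
\]
Given $(a,\xi)\in K$, put $c_\alpha=\eps^{5-|\alpha|}a_\alpha$. Let $\bar\mu$ and $\bar\nu$ be the images of $\frac16\sum\delta_{\xi_i}$ and $f_{\xi,c}\,d\zeta$ under $\zeta\mapsto z_0+\eps\zeta$. They are probability measures on $B_\eps$, and \eqref{mom} becomes
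\begin{equation}\label{mom2}
\frac1{\alpha!}\int(z-z_0)^\alpha\,d(\bar\mu-\bar\nu)(z)=\eps^5a_\alpha\qquad\text{for all }\alpha\in\cI.
\end{equation}
We lift them to $\R^N$ by setting
\[
\mu:=\int\sigma_z\,d\bar\mu(z),\qquad\nu:=\int\sigma_z\,d\bar\nu(z).
\]
The density of $\nu$ is smooth, and the set where it is positive is a connected open subset of $B(0,3/2)$. Each $F^\theta_\nu$ is therefore strictly increasing on the support of $\nu^\theta$, which is an interval independent of $(a,\xi)$. In particular $Q^\theta_\nu$ is continuous on $[0,1]$. The potential $V_{\mu,\nu}$ is constant on each $\Sigma_z$, and we denote its value there by $V(z)$.

\begin{proposition}\label{prop:lin}
Assume {\rm (H)}.
\begin{enumerate}
\item[(i)] For fixed $\eps$, the function $V$ is of class $C^5$ on $\{r>0\}$, and $\partial^\beta V(z)$ is jointly continuous in $(z,a,\xi)$ for each $\beta\in\cI$.
\item[(ii)] There is an invertible matrix $H=(H_{\beta\alpha})_{\alpha,\beta\in\cI}$, depending only on $N$ and $\cF$, such that
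\[
\lim_{\eps\to0}\ \sup_{(a,\xi)\in K}\ \sup_{z\in B_\eps}\big|\eps^{-5}\partial^\beta V(z)-(Ha)_\beta\big|=0\qquad\text{for all }\beta\in\cI.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=1$ if $\cF=\cE$ and $k=2$ if $\cF=\cS$, and put $\gamma=(N-2)/2$. Hypothesis (H) says that $\gamma\ge5$ if $k=1$, and $\gamma\ge17/2$ if $k=2$. Constants may depend on $N$, $M$ and $r_0$.

\smallskip\noindent\emph{Step 1: a formula for $V$.}
Write $\theta=(\lambda,\omega)/\la$ with $\lambda\in\R$, $\omega\in\Sph^{N-2}$ and $\la=\sqrt{1+\lambda^2}$. Then $d\theta=c'\la^{-N}d\lambda\,d\omega$, where $d\omega$ is the uniform probability measure. A coordinate of $\omega$ has density $\rho(\tau)=c''(1-\tau^2)^{\gamma-1}$ on $(-1,1)$, and we call $\Psi$ its distribution function. We have $\la\,\theta\cdot x=\lambda u+\omega\cdot y$. This quantity has the distribution function
\[
G^\lambda_z(s):=\Psi\Big(\frac{s-\lambda u}{r}\Big),
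\]
both when $\omega$ is fixed and $x$ has law $\sigma_z$, and when $x\in\Sigma_z$ is fixed and $\omega$ is uniform.

Let $F^\lambda_\mu=\int G^\lambda_z\,d\bar\mu(z)$ and $F^\lambda_\nu=\int G^\lambda_z\,d\bar\nu(z)$, and let $Q^\lambda_\nu$ be the quantile function of the latter. Put
\[
b^\lambda(s):=F^\lambda_\mu(s)-F^\lambda_\nu(s)\quad\text{if }k=1,\qquad
b^\lambda(s):=Q^\lambda_\nu(F^\lambda_\mu(s))-s\quad\text{if }k=2 .
\]
Then $b^\theta(s/\la)=\la^{1-k}b^\lambda(s)$. Inserting this in \eqref{defV} and integrating by parts in $s$, we find
\[
V(z)-V(z_0)=\iint b^\lambda(s)\big(G^\lambda_z(s)-G^\lambda_{z_0}(s)\big)\,ds\,w(\lambda)\,d\lambda,\qquad w(\lambda):=c'\la^{-N-k}.
\]

Since $\gamma\ge5$, the function $\Psi$ has a Lipschitz fourth derivative on $\R$, and it is smooth away from $\pm1$. Set $\tau=(s-\lambda u)/r$. For $\beta\in\cI$, $|\tau|\ne1$ and $r$ in a compact subset of $(0,\infty)$, the chain rule gives
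\begin{equation}\label{dG}
|\partial_z^\beta G^\lambda_z(s)|\le C\la^5(1-|\tau|)^{\gamma-5}\,\mathbf 1_{\{|\tau|<1\}}.
\end{equation}
If $z$ stays in a compact set, the right-hand side vanishes unless $|s|\le C\la$, and there $|b^\lambda(s)|\le C\la$. As $\la^7w$ is integrable, dominated convergence yields
\begin{equation}\label{dV}
\partial^\beta V(z)=\iint b^\lambda(s)\,\partial^\beta_zG^\lambda_z(s)\,ds\,w(\lambda)\,d\lambda\qquad\text{for all }\beta\in\cI .
\end{equation}
The functions $F^\lambda_\mu$ and $F^\lambda_\nu$ depend continuously on $(a,\xi)$ in the uniform norm. So does $Q^\lambda_\nu$, because it is the inverse of a continuous strictly increasing function on a fixed compact interval. Dominated convergence in \eqref{dV} now proves (i).

\smallskip\noindent\emph{Step 2: a bound for the integrand.}
Put $\ell:=M\eps\la$ and $D(s):=(1-|s|)_++\ell$. We have
\begin{equation}\label{disp}
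|\lambda u+r\tau-\tau|\le\ell\qquad\text{for all }z\in B_\eps\text{ and }|\tau|\le1 .
\end{equation}
For $z\in B_\eps$, estimate \eqref{dG} therefore implies
\begin{equation}\label{dG2}
|\partial^\beta_zG^\lambda_z(s)|\le C\la^5\min\{1,D(s)\}^{\gamma-5}\,\mathbf 1_{I_z}(s),
\end{equation}
where $I_z=[\lambda u-r,\lambda u+r]$ has length at most $3$ and is contained in $[-1-\ell,1+\ell]$. For $|s|\ne1$, expand $z\mapsto G_z^\lambda(s)$ to fourth order at $z_0$, with integral remainder, and integrate against $\bar\mu-\bar\nu$. By \eqref{mom2} and \eqref{dG2},
\begin{equation}\label{dF}
|F^\lambda_\mu(s)-F^\lambda_\nu(s)|\le C\ell^5\min\{1,D(s)\}^{\gamma-5}.
\end{equation}

This bounds $b^\lambda$ when $k=1$. When $k=2$ we claim that
\begin{equation}\label{dT}
|b^\lambda(s)|\le C\ell^5D(s)^{-4}\qquad\text{for }|s|\le1+\ell .
\end{equation}
By \eqref{disp}, $\Psi(s-\ell)\le F^\lambda_\mu(s)\le\Psi(s+\ell)$ and $|Q^\lambda_\nu-\Psi^{-1}|\le\ell$, where $\Psi^{-1}$ maps $[0,1]$ onto $[-1,1]$. Hence $|b^\lambda(s)|\le2\ell$ for $|s|\le1+\ell$. If $1-|s|\le6\ell$, then $D(s)\le7\ell$ and \eqref{dT} follows. Suppose instead that $1-|s|>6\ell$. Since $F^\lambda_\nu(s+b^\lambda(s))=F^\lambda_\mu(s)$, the mean value theorem gives $s'$ with $|s'-s|\le2\ell$ and
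\begin{equation}\label{mvt}
b^\lambda(s)\,(F^\lambda_\nu)'(s')=F^\lambda_\mu(s)-F^\lambda_\nu(s).
\end{equation}
For each $z\in B_\eps$, \eqref{disp} shows that $s'=\lambda u+r\tau'$ for some $\tau'$ with $|\tau'-s'|\le\ell$. Thus $1-|\tau'|\ge1-|s|-3\ell\ge D(s)/3$. It follows that $(F^\lambda_\nu)'(s')\ge D(s)^{\gamma-1}/C$, and \eqref{dF} gives \eqref{dT}.

On $I_z$ we have $D(s)\ge|1-|s||$. Combining \eqref{dG2} with \eqref{dF} if $k=1$, and with \eqref{dT} and $\gamma-9\ge-\frac12$ if $k=2$, we obtain for $z\in B_\eps$ and almost every $s$
\begin{equation}\label{dom}
\eps^{-5}\big|b^\lambda(s)\,\partial^\beta_zG^\lambda_z(s)\big|\le C\la^{10}\big(1+|1-|s||^{-1/2}\big)\mathbf 1_{I_z}(s).
\end{equation}

\smallskip\noindent\emph{Step 3: passage to the limit.}
By compactness it is enough to consider a sequence $\eps\to0$, parameters $(a^\eps,\xi^\eps)\in K$ with $a^\eps\to a$, and points $z_\eps\in B_\eps$. Let $g_\alpha(\lambda,s)$ be the value of $\partial^\alpha_zG^\lambda_z(s)$ at $z=z_0$, and fix $\lambda$.

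If $|s|<1$, then $G_z^\lambda(s)$ is smooth in $z$ near $z_0$. An expansion to fifth order and \eqref{mom2} give
\[
\eps^{-5}\big(F^\lambda_\mu(s)-F^\lambda_\nu(s)\big)\longrightarrow\sum_{\alpha\in\cI}a_\alpha g_\alpha(\lambda,s).
\]
In \eqref{mvt} we have $(F^\lambda_\nu)'(s')\to\rho(s)$. So for both values of $k$, $\eps^{-5}b^\lambda(s)$ tends to $\rho(s)^{1-k}\sum a_\alpha g_\alpha(\lambda,s)$, while $\partial_z^\beta G^\lambda_{z_\eps}(s)\to g_\beta(\lambda,s)$. If $|s|>1$, then $\partial_z^\beta G^\lambda_{z_\eps}(s)=0$ for small $\eps$.

For small $\eps$ we have $I_{z_\eps}\subset[-2,2]$. By \eqref{dom}, the inner integral in \eqref{dV}, multiplied by $\eps^{-5}$, converges for each $\lambda$. Again by \eqref{dom}, it is bounded by $C\la^{10}$ for all $\eps$ and $\lambda$. Since $\la^{10}w$ is integrable, $\eps^{-5}\partial^\beta V(z_\eps)\to(Ha)_\beta$, where
\[
H_{\beta\alpha}:=\int_\R\int_{-1}^1g_\alpha(\lambda,s)\,g_\beta(\lambda,s)\,\rho(s)^{1-k}\,ds\,w(\lambda)\,d\lambda .
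\]

\smallskip\noindent\emph{Step 4: invertibility.}
The matrix $H$ is a Gram matrix, so we must show that $\sum a_\alpha g_\alpha=0$ implies $a=0$. Let $L$ be the functional $L\phi=\sum a_\alpha\partial^\alpha\phi(z_0)$. Testing the relation $\sum a_\alpha g_\alpha=0$ against powers of $s$ shows that $L$ annihilates
\[
z\longmapsto\int_{-1}^1(\lambda u+r\tau)^j\rho(\tau)\,d\tau
\]
for all $j$ and $\lambda$. Taking coefficients in $\lambda$, we see that $L$ annihilates every monomial $u^ir^{2m}$. Since $(u,r^2)$ are smooth coordinates near $z_0$, polynomials in them realize every jet of order five at $z_0$. Hence $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
We choose the parameters so that the rescaled potential
\[
\widehat V(\zeta):=\eps^{-10}\big(V(z_0+\eps\zeta)-V(z_0)\big)
\]
is close to $P$ and has its minima exactly at the points $\xi_i$. The rescaling magnifies any error in the low-order derivatives of $V$. These derivatives must therefore be matched exactly, which we do by a fixed point argument.

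\begin{proposition}\label{prop:wells}
Assume {\rm (H)}. For small $\eps$ there is $(a,\xi)\in K$ such that each point $z_i=z_0+\eps\xi_i$ is a nondegenerate local minimum of $V$.
\end{proposition}

\begin{proof}
Adding a constant to $P$ or multiplying it by a positive number does not change its minima. So we may assume that $P(0)=0$ and that the vector $j^\eps:=(\eps^{5-|\beta|}\partial^\beta P(0))_{\beta\in\cI}$ satisfies $|H^{-1}j^\eps|\le r_0/2$ for all $\eps\le1$. Define
\[
J(a,\xi):=\big(\eps^{-5}\partial^\beta V(z_0)\big)_{\beta\in\cI}.
\]
Since $\partial^\beta\widehat V(0)=\eps^{|\beta|-5}J_\beta$, the Taylor polynomial of degree five of $\widehat V$ at $0$ equals $P$ if and only if $J=j^\eps$.

For arbitrary $(a,\xi)\in K$, let $\cR_{a,\xi}$ be the difference between $\widehat V$ and that Taylor polynomial. Its derivatives of order at most five vanish at $0$, and for $|\beta|=5$,
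\[
\partial^\beta\cR_{a,\xi}(\zeta)=\eps^{-5}\big(\partial^\beta V(z_0+\eps\zeta)-\partial^\beta V(z_0)\big).
\]
By Proposition~\ref{prop:lin}(ii), as $\eps\to0$,
\begin{equation}\label{small}
\sup_{(a,\xi)\in K}\Big(|J(a,\xi)-Ha|+\|\cR_{a,\xi}\|_{C^2(\overline B(0,M))}\Big)\longrightarrow0 .
\end{equation}

Let $\Theta_i$ be the local inverse of $\nabla P$ with $\Theta_i(0)=p_i$. Consider the map $(a,\xi)\mapsto(a',\xi')$ given by
\[
a':=H^{-1}j^\eps+H^{-1}\big(Ha-J(a,\xi)\big),\qquad
\xi_i':=\Theta_i\big(-\nabla\cR_{a,\xi}(\xi_i)\big).
\]
By \eqref{small}, for small $\eps$ it is well defined and sends $K$ into itself. It is continuous by Proposition~\ref{prop:lin}(i), so it has a fixed point by Brouwer's theorem. At the fixed point $J=j^\eps$, whence $\widehat V=P+\cR_{a,\xi}$ and $\nabla\widehat V(\xi_i)=0$. Finally, \eqref{small} shows that $\xi_i\to p_i$ and $D^2\widehat V(\xi_i)\to D^2P(p_i)$ as $\eps\to0$. So these Hessians are positive definite for small $\eps$.
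\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Fix $\eps$ and $(a,\xi)$ as in Proposition~\ref{prop:wells}, and call the resulting measures $\mu^*$ and $\nu^*$. The distance from $x=(u,y)$ to $\Sigma_{z_i}$ is $D_i(x):=|(u,|y|)-z_i|$. By nondegeneracy there are $\eta_0\in(0,1/4)$ and $c_0>0$ such that the tubes $U_i:=\{D_i\le\eta_0\}\subset B(0,2)$ are disjoint and
\begin{equation}\label{well}
\nabla V_{\mu^*,\nu^*}\cdot\nabla D_i\ge c_0D_i\qquad\text{on }U_i\setminus\Sigma_{z_i}.
\end{equation}
In particular, the minimum of $V_{\mu^*,\nu^*}$ on $U_i$ is attained at every point of $\Sigma_{z_i}$. The projection of $\mu^*$ in a direction $\theta\neq\pm(1,0,\dots,0)$ has no atoms. So \eqref{subgrad} gives
\begin{equation}\label{constrained}
\cF_{\nu^*}[\mu]>\cF_{\nu^*}[\mu^*]\qquad\text{whenever }\mu\neq\mu^*\text{ and }\mu(U_i)=\tfrac16\text{ for all }i .
\end{equation}
If $d_\infty(\mu,\mu^*)<\eta_0$, then $\mu(U_i)\ge1/6$ for all $i$, and hence $\mu(U_i)=1/6$ for all $i$. Thus $\mu^*$ is a strict local minimizer. It is singular, so it differs from $\nu^*$.
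\end{proof}

\subsection{Examples of smooth kernels covered by the construction}
High dimension served only to make the reduced problem smooth. A kernel that is already smooth has spurious local minimizers in the plane. Let $W(z)=\int e^{i\kappa\cdot z}d\Lambda(\kappa)$, where $\Lambda$ is an even nonnegative measure with $\int(1+|\kappa|)^{10}d\Lambda<\infty$. Assume that its support is $\R^2$, or $\mathbb Z^2\setminus\{0\}$ if we work on the torus $\R^2/2\pi\mathbb Z^2$. Consider the functional
\[
\bar\mu\longmapsto\frac12\iint W(z-z')\,d(\bar\mu-\bar\nu)(z)\,d(\bar\mu-\bar\nu)(z'),
\]
whose potential is $V=W*(\bar\mu-\bar\nu)$. It is quadratic and strictly convex, so \eqref{subgrad} holds. Since $W\in C^{10}$, Taylor's formula and \eqref{mom2} give the conclusions of Proposition~\ref{prop:lin} with
\[
H_{\beta\alpha}=(-1)^{|\alpha|}\partial^{\alpha+\beta}W(0)=\int(i\kappa)^\beta\,\overline{(i\kappa)^\alpha}\,d\Lambda(\kappa),
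\]
which is positive definite. The proof of Proposition~\ref{prop:wells} then applies without change. It produces a smooth target $\bar\nu$ and a strict spurious local minimizer made of six atoms. This covers the Gaussian kernel on $\R^2$, and the kernel of the homogeneous Sobolev norm $\dot H^{-s}$ on the two-dimensional torus for $s>6$.

\section{Trapping of the gradient flow under perturbations in the $d_2$-topology}

The measure $\mu^*$ is not a local minimizer for $d_2$, so no energy barrier separates it from the target. A positive density is also never close to it for $d_\infty$. To rule out a slow leak of mass, we show that the velocity points into the tubes at all times. The following notion of solution includes both the flow in $\R^N$ and the flow with no-flux condition in a ball containing $B(0,2)$.

\begin{definition}\label{def:sol}
A solution of \eqref{flow} is a narrowly continuous curve $(\mu_t)_{t\ge0}$ in $\prob_2(\R^N)$ such that, for all $t\ge0$ and $\chi\in C_c^\infty(B(0,2))$,
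\[
\int\chi\,d\mu_t-\int\chi\,d\mu_0=\int_0^t\int\nabla\chi\cdot v_{\mu_s,\nu}\,d\mu_s\,ds
\qquad\text{and}\qquad\cF_\nu[\mu_t]\le\cF_\nu[\mu_0].
\]
\end{definition}

For the existence of solutions with regular data we refer to \cite[Chapter 5]{Bon} and \cite{RSW}. The theorem below holds for every solution, so uniqueness is not needed.

\begin{theorem}\label{thm:trap}
Assume {\rm (H)}, and let $\mu^*$ and $\nu^*$ be the measures constructed in Section~4. For all $R\ge2$ and $\delta>0$ there is $\delta'>0$ with the following property. If the target $\nu$ is supported in $\overline B(0,R)$ and
\[
d_2(\mu_0,\mu^*)+d_2(\nu,\nu^*)<\delta',
\]
then every solution of \eqref{flow} starting from $\mu_0$ satisfies $\dbl(\mu_t,\mu^*)<\delta$ for all $t\ge0$.
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm (H)}. There are probability measures $\mu_0$ and $\nu$ on $\overline B(0,2)$, with densities that are smooth and strictly positive on this closed ball, such that every solution of \eqref{flow} starting from $\mu_0$ satisfies
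\[
\inf_{t\ge0}\dbl(\mu_t,\nu)>0\qquad\text{and}\qquad\inf_{t\ge0}\cF_\nu[\mu_t]>0 .
\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:trap}}
We first study the velocity near the spheres. Some care is needed for $\cS$, because the extreme quantiles of the target are not stable under narrow convergence.

\begin{lemma}\label{lem:inward}
Given $R\ge2$, there are $\eta\in(0,\eta_0]$ and $\delta_1>0$ with the following property. If $\nu$ is supported in $\overline B(0,R)$, $\dbl(\nu,\nu^*)\le\delta_1$ and $\dbl(\mu,\mu^*)\le\delta_1$, then
\[
v_{\mu,\nu}\cdot\nabla D_i<0\quad\text{on }A_i:=\{\eta/2\le D_i\le\eta\},\qquad i=1,\dots,6 .
\]
\end{lemma}

\begin{proof}
For $x=(u,y)\in A_i$, let $Z(x)$ be the set of directions for which $F^\theta_{\mu^*}(\theta\cdot x)\in\{0,1\}$. We use the coordinates $(\lambda,\omega)$ from the proof of Proposition~\ref{prop:lin}, and we write $z_i=(u_i,r_i)$ and $\tau=\omega\cdot y/|y|$. The number $\la\,\theta\cdot x=\lambda u+|y|\tau$ is within $\eta\la$ of $\lambda u_i+r_i\tau$. If $r_i(1-|\tau|)>\eta\la$, it lies in $(\lambda u_i-r_i,\lambda u_i+r_i)$, and then $\theta\notin Z(x)$. Since $r_i\ge1/2$, Chebyshev's inequality gives
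\begin{equation}\label{bad}
\int_{Z(x)}d\theta\le4\eta^2\int_\R c'\la^{2-N}d\lambda\int_{-1}^1\frac{\rho(\tau)}{(1-|\tau|)^2}\,d\tau=:C_1\eta^2,
\end{equation}
and $C_1<\infty$ by (H). Fix $\eta\le\eta_0$ such that $2RC_1\eta^2<c_0\eta/2$.

Suppose that no $\delta_1$ works. Then there are an index $i$, narrowly convergent sequences $\mu_j\to\mu^*$ and $\nu_j\to\nu^*$ with $\supp(\nu_j)\subset\overline B(0,R)$, and points $x_j\to x$ in $A_i$, such that $v_{\mu_j,\nu_j}(x_j)\cdot\nabla D_i(x_j)\ge0$. Let $b_j^\theta$ and $b^\theta_*$ be the functions \eqref{defb} for the pairs $(\mu_j,\nu_j)$ and $(\mu^*,\nu^*)$. The numbers $b^\theta_j(\theta\cdot x_j)$ are uniformly bounded.

For almost every $\theta$, the functions $F^\theta_{\mu^*}$ and $F^\theta_{\nu^*}$ are continuous, so $F^\theta_{\mu_j}$ and $F^\theta_{\nu_j}$ converge to them uniformly. If $\cF=\cE$, this implies $b^\theta_j(\theta\cdot x_j)\to b^\theta_*(\theta\cdot x)$. If $\cF=\cS$, the continuity of $Q^\theta_{\nu^*}$ implies that $Q^\theta_{\nu_j}\to Q^\theta_{\nu^*}$ locally uniformly in $(0,1)$. The same convergence of $b^\theta_j(\theta\cdot x_j)$ then holds for almost every $\theta\notin Z(x)$. For $\theta\in Z(x)$ we use the bound $|b^\theta_j(\theta\cdot x_j)-b^\theta_*(\theta\cdot x)|\le2R+|x_j-x|$. In both cases \eqref{bad} yields
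\[
\limsup_{j\to\infty}|v_{\mu_j,\nu_j}(x_j)-v_{\mu^*,\nu^*}(x)|\le2RC_1\eta^2<c_0\eta/2 .
\]
But $v_{\mu^*,\nu^*}(x)\cdot\nabla D_i(x)\le-c_0\eta/2$ by \eqref{well}, and $\nabla D_i$ is a continuous unit vector field on $A_i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
We may assume $\delta\le\delta_1$. If the statement fails, there are targets $\nu_j$ supported in $\overline B(0,R)$ and solutions $(\mu_{j,t})_{t\ge0}$ that leave the $\delta$-neighbourhood of $\mu^*$, with $\nu_j\to\nu^*$ and $\mu_{j,0}\to\mu^*$ for $d_2$. For large $j$, let $t_j$ be the first time at which $\dbl(\mu_{j,t},\mu^*)=\delta$.

Let $\psi$ be a smooth nonincreasing function, equal to $1$ on $[0,\eta/2]$ and to $0$ on $[\eta,\infty)$. Then $\chi_i:=\psi\circ D_i$ belongs to $C_c^\infty(B(0,2))$. For large $j$ and $t\le t_j$, Lemma~\ref{lem:inward} gives $\nabla\chi_i\cdot v_{\mu_{j,t},\nu_j}\ge0$ everywhere. Consequently
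\[
\mu_{j,t_j}(U_i)\ge\int\chi_i\,d\mu_{j,t_j}\ge\int\chi_i\,d\mu_{j,0}\longrightarrow\frac16 .
\]
The mass outside the six tubes tends to zero, so a subsequence of $\mu_{j,t_j}$ converges narrowly to a probability measure $\mu$. The tubes are closed and disjoint, so $\mu(U_i)=1/6$ for all $i$. By Lemma~\ref{lem:lsc} and Definition~\ref{def:sol},
\[
\cF_{\nu^*}[\mu]\le\liminf_{j\to\infty}\cF_{\nu_j}[\mu_{j,t_j}]\le\lim_{j\to\infty}\cF_{\nu_j}[\mu_{j,0}]=\cF_{\nu^*}[\mu^*].
\]
Now \eqref{constrained} forces $\mu=\mu^*$, which contradicts $\dbl(\mu,\mu^*)=\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\mu^*\ne\nu^*$. By Lemma~\ref{lem:lsc}, there is $\delta>0$ such that $\dbl(\mu,\nu)$ and $\cF_\nu[\mu]$ are bounded below by a positive constant whenever $\dbl(\mu,\mu^*)<\delta$ and $\dbl(\nu,\nu^*)<\delta$. Let $m$ be the uniform probability measure on $B(0,2)$, and let $\phi_\iota$ be a mollifier of radius $\iota$. Put
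\[
\nu=(1-\iota)\nu^*+\iota m,\qquad\mu_0=(1-\iota)\,\phi_\iota*\mu^*+\iota m .
\]
These measures converge to $\nu^*$ and $\mu^*$ for $d_2$ as $\iota\to0$. For small $\iota$, Theorem~\ref{thm:trap} with $R=2$ gives the claim.
\end{proof}

\begin{remark}
Theorem~{\rm\ref{thm:trap}} allows $\mu_0$ to be an empirical measure, and $\delta'$ does not depend on the number of atoms. Increasing the number of particles therefore does not remove the trap.
\end{remark}

\subsection{Relationship with earlier convergence results}
The rigidity theorems of \cite{Bon,BV,RSW} concern critical points that have a density, or the interior of their support. Our minimizer lives on a set of codimension two, so they do not apply to it. Theorem~\ref{thm:trap} shows that such singular states cannot be dismissed as unstable. For the same reason, the convergence theorem of \cite{CS} for a Gaussian target does not extend to arbitrary smooth targets.

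Two limitations should be kept in mind. The wells in Proposition~\ref{prop:wells} have depth of order $\eps^{10}$, and we make no claim about how often such traps arise for the targets met in applications. Also, Theorem~\ref{thm:low} excludes local minimizers but not saddle points, so it does not by itself prove convergence of the flow in dimensions two and three.

\end{document}
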